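\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\len}[1]{\lVert #1\rVert}
\newcommand{\lev}{\operatorname{level}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Shortest Augmenting Paths Beyond Trees]
{Nearly Tight Bounds for Shortest Augmenting Paths Beyond Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Augmenting along a shortest path has been a standard way to grow matchings
and flows since the work of Edmonds and Karp. We study this rule when the $n$
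vertices on one side of a bipartite graph arrive online and a maximum matching
is kept at all times. Chaudhuri et al.~\cite{CDKL09} conjectured that the paths
have total length $O(n\log n)$. This is known for trees~\cite{BLSZ17}, while
for general graphs the best bounds were $\Omega(n\log n)$ and $O(n\log^2 n)$.
We extend the theorem on trees to an $O(n\log n\log(w+1))$ bound for graphs of
treewidth $w$. We also show that this bound is optimal up to a factor of
$O(\log\log w)$, even on planar graphs of maximum degree three. In particular,
the conjecture is false: the total length can be
$\Omega(n\log^2 n/\log\log n)$. Previously, a lower bound above $n\log n$ was
known only when an adversary may replace the matching between
arrivals~\cite{BBP26}.
\end{abstract}

\maketitle

\section{Introduction}

A matching that is not maximum can be enlarged along an augmenting path, and
the cheapest way to do so is to take a shortest one. Offline, this greedy
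choice is also good in the long run, and it underlies the classical algorithms
for flows~\cite{EK72} and matchings~\cite{HK73}. Online, the first vertex of
each path is dictated by the input, and the long-run cost is harder to predict.
On trees it is $\Theta(n\log n)$ in the worst case~\cite{BLSZ17}. In this paper
we determine how far that bound extends, and we find the cost on general
bipartite graphs up to a factor of $O(\log\log n)$.

We use the model of~\cite{BLSZ17}, except that cycles are allowed. Let
$G=(W\uplus B,E)$ be a bipartite graph. Its \emph{white} vertices $W$ are known
from the start. Its \emph{black} vertices $B=\{b_1,\ldots,b_n\}$ arrive one per
\emph{turn}, each with all its edges. We put $B_t=\{b_1,\ldots,b_t\}$ and let
$G_t=G[W\cup B_t]$ be the graph known after turn $t$. An unmatched vertex is
called \emph{free}.

In turn $t$ the \emph{Shortest Augmenting Path algorithm} (SAP) augments its
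matching along a shortest alternating path $\pi_t$ from $b_t$ to a free white
vertex. This keeps the matching maximum. We write $\len{\pi_t}$ for the number
of edges of $\pi_t$. If no such path exists, the matching stays as it is and
$\len{\pi_t}=0$. The \emph{cost} of a run is $\sum_t\len{\pi_t}$. A
\emph{tie-breaking rule} is any deterministic way of choosing among shortest
paths that depends only on the input seen so far. In the \emph{malicious
setting}, an adversary may replace the matching before each turn $t$ by any
maximum matching of $G_{t-1}$. The \emph{ordinary setting} has no such
replacements.

The neighbourhood of a set $X$ in a graph $H$ is denoted by $N_H(X)$. A
\emph{trail} is a walk that repeats no edge. Logarithms are to base $2$.

\section{Motivation and Related Work}

The model is due to Grove et al.~\cite{GKKV95}. If black vertices are clients
and white vertices are servers, the cost measures how often clients are moved
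in order to serve as many of them as possible. When moves are forbidden, only a
$1-1/e$ fraction of the optimum can be guaranteed~\cite{KVV90}. Grove et al.\
proved that the optimal cost is $\Theta(n\log n)$ when clients have degree at
most two. Chaudhuri et al.~\cite{CDKL09} proved an $O(n\log n)$ bound for SAP
under a random arrival order, and conjectured it for every order.

For trees, Bosek, Leniowski, Sankowski and Zych-Pawlewicz first obtained
$O(n\log^2n)$~\cite{BLSZ15} and then the conjectured
$O(n\log n)$~\cite{BLSZ17}. For general graphs, a bound of $O(n\sqrt n)$ for a
different algorithm~\cite{BLSZ14} was followed by the $O(n\log^2n)$ bound for
SAP of Bernstein, Holm and Rotenberg~\cite{BHR19}, later extended to matroid
intersection~\cite{BGH24}. The analyses in~\cite{BLSZ15,BLSZ17,BHR19} also
apply to the malicious setting. Recently Balig\'acs et al.~\cite{BBP26} proved
that the malicious cost can be $\Omega(n\log^2n)$ on subcubic graphs, and that
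it is $O(n\log n)$ on graphs with a spanning regular expander. Their lower
bound uses graphs of high girth and lets the adversary choose a new matching
between arrivals. It leaves the conjecture of Chaudhuri et al.\ open.

We prove two results. The first is an $O(n\log n\log(w+1))$ bound for
treewidth $w$. It contains the theorem of~\cite{BLSZ17} as the case $w=1$ and
that of~\cite{BHR19} as the case $w=n$, and it improves on the latter whenever
$w=n^{o(1)}$. The second is a nearly matching lower bound in the ordinary
setting, which refutes the conjecture.

Our upper bound follows the plan of~\cite{BHR19}: count the long paths, using
the fact that an alternating search expands wherever Hall's condition has
slack. Our potential is a one-threshold version of their server necessities.
The new step is to evaluate it on a graph cut into small pieces. Our lower
bound, like those of~\cite{GKKV95,BBP26}, adds up contributions from
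geometrically growing path lengths. The new difficulty is that every bad
matching has to be produced by the earlier augmentations of SAP itself.

Unlike work on dynamic algorithms, we count only changes to the matching and
ignore the time needed to find them. Fast implementations are given
in~\cite{BLSZ14,BHR19}. Exactness also matters, since $O(n)$ changes suffice if
servers may be overloaded by a constant factor~\cite{GKS14}. We leave two
questions open: whether the $\log\log n$ gap for SAP can be closed, and whether
some other algorithm has cost $O(n\log n)$ on all bipartite graphs.

\section{The deficiency potential}\label{sec:upper}

We begin with the formal statements of our results.

\begin{theorem}\label{thm:upper}
Let $G$ have treewidth at most $w$, where $w\geq1$. For every $h\geq 1$ there
are $O(n\log(w+1)/h)$ turns with $\len{\pi_t}>h$, and
\[
\sum_{t=1}^n\len{\pi_t}\in O\bigl(n\log n\,\log(w+1)\bigr).
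\]
Both bounds hold in the malicious setting as well.
\end{theorem}

\begin{theorem}\label{thm:lower}
There is a constant $w_0$ such that the following holds for all
$n\geq w\geq w_0$ and every tie-breaking rule. There is a planar bipartite
graph with $|W|=|B|=n$, a perfect matching, maximum degree at most $3$ and
treewidth at most $w$, together with an arrival order, on which SAP in the
ordinary setting has cost
\[
\sum_{t=1}^n\len{\pi_t}\in
\Omega\Bigl(n\log n\,\frac{\log w}{\log\log w}\Bigr).
\]
For $w=n$ this is $\Omega(n\log^2n/\log\log n)$.
\end{theorem}

All implied constants are absolute. Together, the theorems identify the
minor-closed classes to which the bound for trees extends.

\begin{corollary}
Let $\mathcal C$ be a minor-closed class of graphs. SAP has cost $O(n\log n)$
on the bipartite graphs of $\mathcal C$ if and only if $\mathcal C$ has bounded
treewidth.
\end{corollary}

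\begin{proof}
Graphs that exclude a fixed planar graph as a minor have bounded
treewidth~\cite{RS86}. So either $\mathcal C$ has bounded treewidth and
Theorem~\ref{thm:upper} applies, or $\mathcal C$ contains all planar graphs and
Theorem~\ref{thm:lower} applies.
\end{proof}

This section proves Theorem~\ref{thm:upper}, and
Sections~\ref{sec:zigzag}--\ref{sec:proof} prove Theorem~\ref{thm:lower}. We
need two routine lemmas, both proved in Appendix~\ref{app:upper}.

\begin{lemma}\label{lem:matchable}
It suffices to prove Theorem~\ref{thm:upper} for graphs that have a matching
covering $B$.
\end{lemma}

\begin{lemma}\label{lem:pieces}
Let $G$ have treewidth at most $w$ and let $m\geq1$ be an integer. There are a
set $Z\subseteq W$ and sets $V_1,V_2,\ldots\subseteq (W\setminus Z)\cup B$,
called \emph{pieces}, such that
\begin{enumerate}
\item each vertex of $W\setminus Z$ lies in exactly one piece, and this piece
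contains all its neighbours,
\item each piece has at most $3(w+1)m$ black vertices,
\item each black vertex lies in some piece, and
$|Z|+\sum_i|V_i\cap B|\leq n+n/m$.
\end{enumerate}
\end{lemma}

From now on we assume that $G$ has a matching covering $B$, and we fix $m$ and
the pieces. The reason for cutting $G$ is as follows. A search that grows by a
factor of $1+1/m$ per step may need about $m\log n$ steps to exhaust the graph.
It exhausts a piece in only $O(m\log(w+1))$ steps.

\begin{definition}
Let $H$ be the disjoint union of the graphs $G[V_i]$, so that a black vertex
has one copy for each piece containing it. The \emph{deficiency potential}
after turn $t$ is
\[
\Phi_t=\max_X\Bigl(\bigl(1+\tfrac1m\bigr)|X|-|N_H(X)|\Bigr),
\]
where $X$ ranges over all sets of copies of vertices of $B_t$.
\end{definition}

\begin{observation}\label{obs:range}
$0=\Phi_0\leq\Phi_1\leq\cdots\leq\Phi_n\leq 3n/m$.
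\end{observation}

\begin{proof}
The range of $X$ grows with $t$, which gives monotonicity. A matching of $G$
that covers $B$ yields a matching of $H$ with at least $n-|Z|$ edges. By
Lemma~\ref{lem:pieces}(3), it misses at most $n/m$ black vertices of $H$. Hence
$|X|-|N_H(X)|\leq n/m$ for every $X$. Also $|X|\leq 2n$.
\end{proof}

Let $\sigma=\lceil\log(3(w+1))\rceil$. Every long path raises the potential.

\begin{lemma}\label{lem:raise}
If $\pi_t$ has more than $(\sigma+1)m$ black vertices, then
$\Phi_t\geq\Phi_{t-1}+1$.
\end{lemma}

\begin{proof}
Let $M$ be the matching that is augmented in turn $t$, and write $M(u)$ for the
partner of $u$. Let $X$ attain $\Phi_{t-1}$ and put $U=N_H(X)$. Fix a piece
containing $b_t$, and identify its vertices with their copies in the
corresponding part of $H$. For $0\leq i<(\sigma+1)m$ define
\[
A_0=\{b_t\},\qquad
A_{i+1}=\{b_t\}\cup\{M(u):u\in N_H(A_i)\setminus U\}.
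\]
These sets are well defined. By induction, each vertex of $A_i$ is reached from
$b_t$ by an alternating path of $G_t$ with at most $i+1\leq(\sigma+1)m$ black
vertices. Since $\pi_t$ is shortest, all neighbours of $A_i$ are matched. The
partners of those in the piece lie in the piece by Lemma~\ref{lem:pieces}(1).

Each vertex of $A_i$ other than $b_t$ has a neighbour in $H$ outside $U$, so
$A_i\cap X=\emptyset$. Moreover $|A_{i+1}|=1+|N_H(A_i)\setminus U|$. Using
$X\cup A_i$ in the definition of $\Phi_t$, we get
\[
\Phi_t-\Phi_{t-1}\geq\bigl(1+\tfrac1m\bigr)|A_i|-|A_{i+1}|+1 .
\]
Suppose that $\Phi_t-\Phi_{t-1}<1$. Then $|A_{i+1}|>(1+1/m)|A_i|$ for all
$i<(\sigma+1)m$. The sizes are integers, so $|A_m|>m$. Since
$(1+1/m)^m\geq2$, it follows that
$|A_{(\sigma+1)m}|>2^\sigma m\geq3(w+1)m$. This contradicts
Lemma~\ref{lem:pieces}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
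Let $\beta_t\leq n$ be the number of black vertices of $\pi_t$, so that
$\len{\pi_t}<2\beta_t$. By Observation~\ref{obs:range} and
Lemma~\ref{lem:raise}, for each $m\geq1$ at most $3n/m$ turns have
$\beta_t>(\sigma+1)m$. Taking $m=\lfloor h/(2\sigma+2)\rfloor$ gives the first
claim, which is trivial if this number is $0$. For the second, note that
$\beta_t\leq(\sigma+1)\bigl(1+|\{m\geq1:\beta_t>(\sigma+1)m\}|\bigr)$. Thus
\[
\sum_{t=1}^n\len{\pi_t}
\leq2(\sigma+1)\Bigl(n+\sum_{m=1}^n\frac{3n}{m}\Bigr)
\leq2(\sigma+1)\,n\,(4+3\ln n).\qedhere
\]
\end{proof}

\section{Zigzags and gates}\label{sec:zigzag}

We turn to the lower bound. Direct matched edges from white to black and all
other edges from black to white. Augmenting paths then become directed paths,
and an augmentation reverses a path. We want a directed graph in which a
typical edge is reversed many times, although only shortest paths are reversed.

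The basic part of this graph is a strip whose rows are long horizontal paths.
Going down along a side of the strip is cheap, and crossing along a row is
expensive. Each downward arc is used once. A path is forced to zigzag because,
at certain places called gates, all remaining downward arcs lie on one side.
Crossing a row reverses it, so a row can be reused only in the opposite
direction. In this section we schedule the paths so that a strip with $r$ rows
is crossed $\Omega(r\log r)$ times.

\begin{definition}
A \emph{strip} has two \emph{sides}, $0$ and $1$, and \emph{rows}
$1,\ldots,r$, numbered from the top. \emph{Gap} $g$ lies directly below row
$g$. A \emph{zigzag} consists of a starting row $s$, rows $c_1,\ldots,c_m$
called \emph{crossings}, and gaps $g_1,\ldots,g_m$ called \emph{gates}, where
$m\geq0$ and
\[
r\geq c_1>g_1\geq c_2>g_2\geq\cdots\geq c_m>g_m\geq s\geq1 .
\]
The \emph{rank} of the crossing $c_i$ is $i$. The zigzag \emph{passes} each gap
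$g\in\{s,\ldots,r\}$ on side $|\{i:c_i>g\}|\bmod2$.
\end{definition}

Thus a zigzag descends from row $s$, and in row $c_i$ it moves from side
$i\bmod 2$ to the other side. It passes its gate $g_i$ on side $i\bmod2$ and
the last gap $r$ on side $0$.

\begin{lemma}\label{lem:zigzags}
For every $k\geq0$, the strip with $r=3\cdot2^k$ rows has zigzags
$\zeta_1,\ldots,\zeta_{2^k}$ with the following properties.
\begin{enumerate}
\item Each has at most $k$ crossings, and together they have $k2^{k-1}$.
\item If $g$ is a gate of $\zeta_q$, then every $\zeta_{q'}$ with $q'\geq q$
that passes $g$ does so on the same side as $\zeta_q$.
\item The rows can be labelled \emph{even} and \emph{odd}, with exactly $2^k$
even rows, so that the following holds. In each row the ranks of the crossings,
listed in the order of the zigzags, alternate in parity, and the first one, if
any, has the parity given by the label.
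\end{enumerate}
\end{lemma}

\begin{proof}
For $k=0$ take one zigzag with $s=1$ and no crossings, and label any one of the
three rows even.

To pass from $k$ to $k+1$, take an upper copy of the construction on rows
$1,\ldots,r$ and a lower copy on rows $r+1,\ldots,2r$. Let
$e_1,\ldots,e_{2^k}$ be the rows labelled even in the lower copy. Extend the
$q$-th upper zigzag to the whole strip by giving it a new crossing $e_q$ of
rank $1$ and a new gate $r$. Its old ranks increase by one, and it changes side
at every gap $g\leq r$ that it passes. List the upper zigzags first, followed
by the unchanged lower ones.

The number of crossings is $2\cdot k2^{k-1}+2^k=(k+1)2^k$, and each zigzag
gains at most one. This gives~(1).

All upper zigzags pass the new gate $r$ on side $1$. At the old upper gates
they have all changed side together. The lower zigzags pass no gap $g\leq r$,
and they are followed only by lower zigzags. This gives~(2).

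In the lower copy, each even row has received one crossing of rank $1$ ahead of
its old crossings, and the odd rows have received none. So all lower rows can
now be labelled odd. In the upper copy all ranks have changed parity, so we
swap the labels. This leaves $r-2^k=2^{k+1}$ even rows and gives~(3).
\end{proof}

\section{The network}\label{sec:network}

One strip yields one logarithmic factor. To obtain a second one, we reuse the
same rows in $J$ stages, with wider strips in each stage. Two things need care.
A narrow strip must be far from the sides of the wider strips, whose unused
downward arcs would offer a shortcut. Also, each stage must leave the rows in a
state that later stages can use. We achieve the latter by mirroring every other
strip that covers a given place.

Fix integers $k,J\geq1$ and the zigzags of Lemma~\ref{lem:zigzags}. Put
\[
r=3\cdot2^k,\qquad R=4(k+1),\qquad\Lambda=R^J,\qquad L=(r\Lambda)^3 .
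\]

\begin{definition}
For $0\leq j<J$, a \emph{$j$-segment} is an interval
$[aR^j,(a+1)R^j]\subseteq[0,\Lambda]$, where the integer $a$ is its
\emph{index}. Its \emph{side} $0$ is the end that is an even multiple of $R^j$,
and its side $1$ is the other end. We define \emph{active} segments for
$j=J-1,\ldots,0$ in this order. A $j$-segment with index $a$ is active if
\begin{enumerate}
\item $k+1\leq(a\bmod R)<3(k+1)$, and
\item $a$ has the same parity as the number of active $j'$-segments, over all
$j'>j$, that contain it.
\end{enumerate}
\end{definition}

\begin{observation}\label{obs:segments}
\leavevmode
\begin{enumerate}
\item The active $j$-segments are pairwise disjoint and have total length
$\Lambda/4$. They are at distance at least $(k+1)R^j$ from every multiple of
$R^{j+1}$.
\item Every integer is an end of at most one active segment.
\item The indices of the active segments that contain a given interval
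$[x,x+1]$, listed by increasing $j$, alternate in parity.
\end{enumerate}
\end{observation}

\begin{proof}
Between consecutive multiples of $R^{j+1}$ there are $R$ $j$-segments, all
contained in the same longer segments. The first condition selects the middle
$R/2$ of them, and the second selects every other one of those. This
proves~(1). An end of an active $j$-segment is therefore divisible by $R^j$ but
not by $R^{j+1}$, which together with disjointness proves~(2). Item~(3) follows
directly from the second condition.
\end{proof}

\begin{definition}
The \emph{network} is a directed multigraph with arc lengths. It has \emph{grid
vertices} $(y,x)$ for rows $y\in\{1,\ldots,r\}$ and columns
$x\in\{0,\ldots,\Lambda\}$. The vertices $(y,x)$ and $(y,x+1)$ are joined by
two opposite \emph{horizontal arcs} of length $L$, called \emph{twins}.

Consider all triples $(j,q,I)$, where $I$ is an active $j$-segment and
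$1\leq q\leq2^k$. Number them $p=1,\ldots,P$ by increasing $j$, then by
increasing $q$, and then arbitrarily. For the $p$-th triple, let $s$ be the
starting row of $\zeta_q$, and let $x_g$ be the side of $I$ on which $\zeta_q$
passes gap $g$. Add to the network
\begin{enumerate}
\item a new vertex, \emph{source} $p$, with an arc of length $1$ to $(s,x_s)$,
\item a new \emph{vertical arc} of length $p$ from $(g,x_g)$ to $(g+1,x_g)$ for
each $s\leq g<r$,
\item a new vertex, \emph{sink} $p$, with a vertical arc of length $p$ from
$(r,x_r)$ to it.
\end{enumerate}
\emph{Route} $p$ is the path from source $p$ to sink $p$ that uses these arcs
and, at each crossing of $\zeta_q$, runs along the row from one end of $I$ to
the other. Paths that differ only in the choice of twins count as the same
route.
\end{definition}

\begin{observation}\label{obs:size}
The network is planar, has maximum degree at most $2r$, and has
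$P\leq r\Lambda$ routes. Its arcs have total length at most $3r\Lambda L$. Its
routes have total length at least $Jk\,r\Lambda L/24$.
\end{observation}

\begin{proof}
The network is a subgraph of a grid with parallel arcs and pendant vertices
added, so it is planar. By Observation~\ref{obs:segments}(2), at most $2^k$
routes have non-horizontal arcs in a given column. Hence degrees are at most
$4+2\cdot2^k\leq2r$. There are $\sum_j\Lambda/(4R^j)\leq\Lambda$ active
segments, so $P\leq r\Lambda$. The horizontal arcs have total length
$2r\Lambda L$, and the others at most $P(rP+1)\leq L$. Finally, for each $j$
the horizontal parts of the routes have total length
$(\Lambda/4)\cdot k2^{k-1}\cdot L=kr\Lambda L/24$.
\end{proof}

We now reverse the routes in order. We first check that each route is a
directed path when its time comes.

\begin{lemma}\label{lem:available}
After routes $1,\ldots,p-1$ have been reversed one after another, route $p$ is
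a directed path for a suitable choice of twins.
\end{lemma}

\begin{proof}
The non-horizontal arcs of route $p$ belong to no other route, so they have not
been reversed. Consider the twins between $(y,x)$ and $(y,x+1)$. For the routes
that use this pair, in order, write $+1$ for a move to the right and $-1$ for a
move to the left. Initially one twin points each way. So a suitable twin is
always available, provided that all prefix sums of this sequence lie in
$\{-1,0,1\}$.

The sequence has one block for each active segment containing $[x,x+1]$, in
order of increasing~$j$. Each block has one term for each crossing in row $y$
in Lemma~\ref{lem:zigzags}. In a segment with index $a$, a crossing of rank $i$
goes to the right exactly when $i\equiv a\pmod2$. By
Lemma~\ref{lem:zigzags}(3), the signs within a block alternate. By
Observation~\ref{obs:segments}(3), each block is the negative of the previous
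one. If the blocks have even length, each sums to $0$. If they have odd length,
the whole sequence alternates. In both cases the prefix sums lie in
$\{-1,0,1\}$.
\end{proof}

The next lemma is the main step. Its proof assigns to each vertex a lower bound
on its distance to the sinks, and this bound is attained only along the
intended route.

\begin{lemma}\label{lem:shortest}
After routes $1,\ldots,p-1$ have been reversed, route $p$ is strictly shorter
than every other directed trail from source $p$ to a sink.
\end{lemma}

\begin{proof}
Let $(j,q,I)$ be the $p$-th triple and put $\lambda=R^j$. Let $c_i$ and $g_i$
be the crossings and gates of $\zeta_q$. The \emph{level} of row $y$ is the
number of gates below it:
\[
\lev(y)=|\{i:g_i\geq y\}|\leq k .
\]
Then $\lev(r)=0$, $\lev(g_i)=i$ and $\lev(g_i+1)=\lev(c_i)=i-1$. For an integer
$\ell\geq0$ let
\[
z_\ell(x)=\ell\lambda+\dist(x,\ \ell\lambda+2\lambda\ZZ).
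\]
At $x=a\lambda$ this function equals $\ell\lambda$ if $a\equiv\ell\pmod 2$ and
$(\ell+1)\lambda$ otherwise. Between these points it is linear. Therefore
\begin{equation}\label{eq:touch}
z_{i-1}(x)\leq i\lambda\leq z_i(x),\quad
\text{with equality throughout if } x=a\lambda \text{ and } a\equiv i\pmod 2 .
\end{equation}
For a grid vertex define
\[
h(y,x)=\min\bigl\{z_{\lev(y)}(x),\ \dist(x,R\lambda\ZZ)\bigr\}.
\]
We regard a sink attached in column $x$ as placed at $(r+1,x)$ and set
$h(r+1,x)=0$. By~\eqref{eq:touch}, $h(g,x)\geq h(g+1,x)$ for every gap $g$.
Finally, let
\[
\Psi(y,x)=L\cdot h(y,x)+p\cdot(r+1-y).
\]
This function is $0$ at every sink. The \emph{drop} of an arc is the value of
$\Psi$ at its tail minus the value at its head. An arc is \emph{tight} if its
drop equals its length. We show that no drop exceeds the length, and we
determine which vertical arcs are tight.

\emph{Horizontal arcs.} The function $h(y,\cdot)$ is $1$-Lipschitz, so the drop
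is at most $L$ in either direction.

\emph{Vertical arcs of routes $p'<p$.} These have been reversed and point
upwards. Their drop is at most $-p$, so they are not tight.

\emph{Vertical arcs of routes $p'\geq p$.} Let such an arc lead from $(g,x)$ to
$(g+1,x)$, and let $(j',q',I')$ be the triple of $p'$. We claim that
$h(g,x)=h(g+1,x)$. If $j'>j$, then $x$ is a multiple of $R\lambda$ and both
values are $0$. Otherwise $j'=j$ and $q'\geq q$. Then $x=a\lambda$, where
$a\bmod2$ is the side on which $\zeta_{q'}$ passes $g$. There are three cases.
\begin{enumerate}
\item If $g=r$, then $a$ is even, so $z_0(x)=0$ and both values are $0$.
\item If $g<r$ is not a gate of $\zeta_q$, then rows $g$ and $g+1$ have the
same level.
\item If $g=g_i$, then $a\equiv i\pmod2$ by Lemma~\ref{lem:zigzags}(2). The two
levels are $i$ and $i-1$, so the claim follows from~\eqref{eq:touch}.
\end{enumerate}
The drop is therefore $p$, while the length is $p'$. The arc is tight exactly
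when $p'=p$.

The horizontal arcs of route $p$ are tight too. Indeed, by
Observation~\ref{obs:segments}(1), for $x\in I$ we have
$\dist(x,R\lambda\ZZ)\geq(k+1)\lambda\geq z_{\lev(y)}(x)$. So
$h(c_i,\cdot)=z_{i-1}$ on $I$. In row $c_i$ the route goes from side
$i\bmod 2$, where $z_{i-1}=i\lambda$, to the other side, where
$z_{i-1}=(i-1)\lambda$. Each step lowers $h$ by $1$.

Sources and sinks have degree one. So a directed trail from source $p$ to a
sink consists of the arc to $v=(s,x_s)$ followed by horizontal and vertical
arcs. Its length is at least $1+\Psi(v)$, with equality exactly when all those
arcs are tight. Route $p$ attains equality. Conversely, a trail that attains
equality uses only vertical arcs of route $p$. It uses all of them, because it
has to pass gaps $s,\ldots,r$. It repeats no vertex, because $\Psi$ strictly
decreases along it. Hence in each row it goes straight to the next vertical
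arc, and so it is route $p$.
\end{proof}

\section{The proof}\label{sec:proof}

To prove Theorem~\ref{thm:lower} we turn the network into a bipartite graph,
and make SAP build the initial orientation from the empty matching. The first
step is to reduce the degrees while preserving planarity. The gadget below is a
standard kind of planar switching network. We construct it in
Appendix~\ref{app:junction}.

\begin{lemma}\label{lem:junction}
Let $v$ be a vertex of degree $d$ in a loopless plane directed multigraph, with
at least one entering and one leaving arc. Preserving planarity, $v$ can be
replaced by a digraph of size $O(d^4)$, its \emph{junction}, to which the $d$
\emph{outer} arcs are reattached, so that the following hold.
\begin{enumerate}
\item Counting outer arcs, each junction vertex has degree at most $3$, with at
least one entering and one leaving arc.
\item Call a directed path a \emph{passage} if it enters by an outer arc, runs
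inside the junction, and leaves by an outer arc. After any sequence of
reversals of passages, every outer arc that currently enters is joined by a
passage to every outer arc that currently leaves.
\end{enumerate}
\end{lemma}

\begin{definition}
The graph $G_{k,J}$ is obtained from the network as follows.
\begin{enumerate}
\item Replace every grid vertex by its junction.
\item Colour the sources black and the sinks white. Colour a junction vertex
white if it has one leaving arc, and black otherwise.
\item Subdivide each arc inside a junction into a directed path of $5$ or $6$
arcs, so that colours can alternate along it, and colour the new vertices
accordingly.
\item Let $Q$ be $5$ plus the number of network arcs plus the number of arcs
now inside junctions. Subdivide each network arc of length $\ell$ into a
directed path of $Q\ell$ or $Q\ell+1$ arcs, again with alternating colours.
\end{enumerate}
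The paths created in steps (3) and (4) are called \emph{wires}.
\end{definition}

As an undirected graph, $G_{k,J}$ is simple, planar and bipartite, with maximum
degree at most~$3$. Each white vertex other than a sink has exactly one leaving
arc. Each black vertex other than a source has exactly one entering arc. So the
arcs from white to black form a matching $M^\circ$, whose free vertices are
exactly the sources and the sinks.

\begin{lemma}\label{lem:start}
For every tie-breaking rule, the black vertices other than the sources of a
copy of $G_{k,J}$ can be presented so that SAP produces $M^\circ$.
\end{lemma}

\begin{proof}
Choose one interior black vertex of each wire as its \emph{seed}. If the wire
ends in a sink, choose the neighbour of the sink. Otherwise choose a vertex
whose two neighbours are interior to the wire, which is possible because wires
have at least $5$ arcs. Seeds have degree $2$ and pairwise disjoint
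neighbourhoods.

Present the seeds first. Each arrives with two white neighbours that were
isolated until then, and SAP matches it to one of them. Nothing revealed so far
fixes the roles of these two vertices in $G_{k,J}$. We let the chosen one play
the role of the seed's partner in $M^\circ$.

Every directed cycle contains a whole wire, so deleting the seeds leaves an
acyclic digraph. Present the remaining black vertices, apart from the sources,
in reverse topological order of this digraph. Suppose that $b$ arrives and that
all earlier black vertices are matched as in $M^\circ$. The partner of $b$ in
$M^\circ$ is then free. Any other neighbour $u$ of $b$ is the head of an arc
$b\to u$. It is not a sink, since $b$ is not a seed. So there is an arc
$u\to b'$ of $M^\circ$, and $b'$ has already arrived, either as a seed or by
the choice of the order. Thus $b$ has exactly one free neighbour, and SAP
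matches $b$ as in $M^\circ$.
\end{proof}

This is the only place where the instance depends on the tie-breaking rule.
Some dependence is unavoidable, since an algorithm that knew a perfect matching
of the final graph could always use a path of length $1$. The same proof
applies to randomized rules if the adversary sees the current matching.

\begin{lemma}\label{lem:run}
Let $n_0$ be the number of black vertices of $G_{k,J}$. Starting from
$M^\circ$, present the sources in the order $1,\ldots,P$. However ties are
broken, SAP ends with a perfect matching and has cost at least $Jk\,n_0/96$.
\end{lemma}

\begin{proof}
Keep matched edges directed from white to black and the other edges from black
to white. The augmenting paths from source $p$ are then the directed paths from
it to a sink. Indeed, every free white vertex is a sink, and neither a matched
sink nor a source yet to arrive has an entering arc.

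Contracting the junctions maps such a path to a directed trail in the current
orientation of the network. If the trail has length $\ell$, then by the choice
of $Q$ the path has at least $Q\ell$ and fewer than $Q(\ell+1)$ edges.

We show by induction that the path chosen for source $p$ maps to route $p$.
Suppose this holds for the earlier sources. Then routes $1,\ldots,p-1$ have
been reversed in the network, and each junction has undergone a sequence of
reversals of passages. By Lemma~\ref{lem:available}, route $p$ is a directed
path. It visits each grid vertex at most once, so by
Lemma~\ref{lem:junction}(2) it is the image of an augmenting path. Lengths in
the network are integers, so by Lemma~\ref{lem:shortest} every other trail from
source $p$ to a sink is longer by at least $1$. Hence every shortest augmenting
path maps to route $p$.

All sources and sinks thus become matched, and the final matching is perfect.
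In particular $n_0$ is at most the number of edges of $G_{k,J}$. By
Observation~\ref{obs:size},
\begin{equation}\label{eq:size}
n_0\leq 3Qr\Lambda L+Q\leq4Qr\Lambda L ,
\end{equation}
and the cost is at least $Q\cdot Jk\,r\Lambda L/24\geq Jk\,n_0/96$.
\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Each junction has size $O(r^4)$. Consider the graph before subdivision, without
its sources and sinks. Taking the junction vertices of each two consecutive
columns as a bag gives a path decomposition of width $O(r^5)$. Adding pendant
vertices and subdividing edges preserves this bound on the treewidth. Further,
$Q$ and $L$ are polynomial in $r\Lambda$, and by~\eqref{eq:size} so is $n_0$.
Hence there is an absolute constant $c\geq1$ such that, for all $k,J\geq1$,
\[
\operatorname{tw}(G_{k,J})\leq2^{ck}
\qquad\text{and}\qquad
n_0\leq2^{c(k+J\log(k+1))}.
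\]
Let $w_0=2^{2c}$. Given $n\geq w\geq w_0$, set
\[
k=\Bigl\lfloor\frac{\log w}{2c}\Bigr\rfloor,\qquad
J=\Bigl\lfloor\frac{\log n}{2c\log(k+1)}\Bigr\rfloor .
\]
Then $k\geq1$ and $J\geq\lfloor k/\log(k+1)\rfloor\geq1$. The treewidth of
$G_{k,J}$ is at most $w$, and $n_0\leq\sqrt w\sqrt n\leq n$.

Take $\lfloor n/n_0\rfloor$ disjoint copies of $G_{k,J}$, and add isolated
edges until there are $n$ black vertices. Present the copies one after another
as in Lemmas~\ref{lem:start} and~\ref{lem:run}, and the isolated edges last.
The copies contain at least $n/2$ black vertices, so the cost is at least
\[
\frac{Jk\,n}{192}\in\Omega\Bigl(n\log n\,\frac{\log w}{\log\log w}\Bigr).
\qedhere
\]
\end{proof}

\appendix

\section{The deficiency potential}\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:matchable}]
Let $B^*$ consist of the black vertices whose arrival increases the size of a
maximum matching. Only their turns contribute to the cost. Fix $b_t\in B^*$,
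and let $M$ be the maximum matching of $G_{t-1}$ that is augmented in turn $t$.
An ordinary run of SAP gives a maximum matching $M^*$ of $G_{t-1}$ whose
matched black vertices are exactly $B^*\cap B_{t-1}$.

Let $K$ be a minimum vertex cover of $G_{t-1}$, and put $W'=W\cap K$ and
$B'=B_{t-1}\setminus K$. All neighbours of $B'$ lie in $W'$. By K\H{o}nig's
theorem $|K|=|M|$. So every maximum matching of $G_{t-1}$ matches all of $W'$
into $B'$, and all of $B_{t-1}\setminus B'$ into $W\setminus W'$. For any such
matching, an alternating path from $b_t$ that enters $W'\cup B'$ stays there
and never reaches a free white vertex.

Let $M'$ agree with $M^*$ on $W'\cup B'$ and with $M$ elsewhere. It is a
maximum matching whose matched black vertices are exactly $B^*\cap B_{t-1}$,
and it has the same augmenting paths from $b_t$ as $M$. These paths avoid
$B\setminus B^*$. Hence the paths $\pi_t$ also occur in a malicious run on
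$G[W\cup B^*]$. This graph has treewidth at most $w$, at most $n$ black
vertices, and a matching that covers them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pieces}]
Take a rooted tree decomposition of $G$ with bags of size at most $w+1$. Thus
each edge of $G$ lies in some bag, and the nodes whose bags contain a given
vertex form a nonempty subtree. By duplicating bags we may assume that each
node has at most two children. For each black vertex, put a token on the
topmost node whose bag contains it.

Let $\rho=(w+1)m$. While the remaining tree has at least $\rho$ tokens, choose
a lowest node whose remaining subtree has at least $\rho$ tokens, and cut off
this subtree. Call the bag of the chosen node a \emph{boundary bag}. There are
at most $n/\rho$ boundary bags, so their sizes sum to at most $n/m$. The
subtrees cut off, together with what remains, partition the tree into
\emph{parts}. Let $Z$ be the set of white vertices in boundary bags. Let $V_i$
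be the union of the bags of the $i$-th part, with $Z$ removed.

If a vertex occurs in a part that does not contain its topmost node, then this
part was cut off and the vertex lies in its boundary bag. So a white vertex
outside $Z$ occurs in only one part, and that part contains a bag for each of
its edges. This proves~(1). Likewise, the number of pieces that contain a black
vertex is at least one, and at most one plus the number of boundary bags that
contain it. Adding $|Z|$ to the sum of these numbers proves~(3).

Finally, a black vertex of $V_i$ either lies in the bag of the root of the
part, or has its token in the part strictly below that root. Within the part,
each of the at most two child subtrees of the root has fewer than $\rho$
tokens. Hence $|V_i\cap B|\leq(w+1)+2\rho\leq3(w+1)m$, which proves~(2).
\end{proof}

\section{The proof}\label{app:junction}

\begin{proof}[Proof of Lemma~\ref{lem:junction}]
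Remove a small disc around $v$, and put a vertex where each outer arc meets its
boundary. Call this vertex an \emph{entry} or an \emph{exit}, according to the
initial direction of the arc. Draw a directed chord from every entry to every
exit, in general position. There are $O(d^4)$ intersection points. Close to
each entry, replace the star of chords by a plane binary tree directed away
from the entry. Close to each exit, do the same with a tree directed towards
the exit.

At an intersection of two chords, the two entering arcs are consecutive in the
cyclic order. Replace the intersection point by a square with vertices
$u_1,u_2,v_1,v_2$ and arcs
\[
u_1\to u_2,\qquad v_1\to v_2,\qquad u_1\to v_1,\qquad v_2\to u_2 .
\]
Attach the entering arcs to $u_1$ and $v_1$, and the leaving arcs to $u_2$ and
$v_2$, in the way that preserves planarity. The result has size $O(d^4)$ and
satisfies~(1).

By a \emph{flow} we mean a set of junction arcs and outer arcs, taken with
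their initial directions, that has as many entering as leaving arcs at every
junction vertex. A square can carry one unit from either entering arc to either
leaving arc. It can also carry two units, along $u_1\to u_2$ and $v_1\to v_2$.
Given equally large sets of entries and exits, pair them arbitrarily and send
one unit along the chord of each pair. This yields a flow whose outer arcs are
exactly those at the chosen entries and exits.

Now suppose that some passages have been reversed one after another. The arcs
whose direction differs from the initial one form a flow $F$. In particular,
$F$ contains as many outer arcs at entries as at exits. Let $e$ be an outer arc
that currently enters and $e'$ one that currently leaves. Changing whether $e$
belongs to $F$ raises the first count minus the second by one, and doing so for
$e'$ lowers it by one. So there is a flow $F'$ whose outer arcs differ from
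those of $F$ exactly in $e$ and $e'$.

Take the arcs of the symmetric difference $F\mathbin{\triangle}F'$ with their
current directions. Those of $F'\setminus F$ have their initial direction, and
those of $F\setminus F'$ are reversed. Hence this set has as many entering as
leaving arcs at every junction vertex. Its only outer arcs are $e$ and $e'$, so
it contains a passage from $e$ to $e'$. This proves~(2).
\end{proof}

\end{document}
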